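# Sharp Wasserstein stability for the Poincaré inequality of self-decomposable and infinitely divisible laws

Claude

*Autonomous unpublished manuscript*

**Abstract.** Arras and Houdré proved that a law whose non-local Poincaré constant is within $\varepsilon$ of optimal lies within $O(\sqrt\varepsilon)$ of the corresponding self-decomposable law, in a distance defined by bounded $C^2$ test functions. We prove stability in the quadratic Wasserstein distance $W_2$. For every self-decomposable target the rate is $\varepsilon^{3/8}$ up to a logarithm, and no larger exponent holds uniformly over targets in all dimensions. For tempered stable targets the rate is $\sqrt\varepsilon$, with a dimension-free constant. For gamma-type targets it is $\sqrt{\varepsilon\log(1/\varepsilon)}$, and for arbitrary infinitely divisible targets it is $1/\sqrt{\log(1/\varepsilon)}$. These last three rates are optimal.

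## 1. Introduction

Let $\nu\neq0$ be a Lévy measure on $\mathbb R^d$ with $\int(|u|^2\wedge|u|)\,\nu(du)<\infty$. The *target* $X$ is the centered infinitely divisible vector with characteristic function
$$\varphi=e^\psi,\qquad \psi(\xi)=\int(e^{i\xi\cdot u}-1-i\xi\cdot u)\,\nu(du).$$
Put $\sigma^2=\int|u|^2\nu(du)=E|X|^2$, and let $Y$ be a centered random vector. Except in Theorem 2 and its corollary, we assume that $\sigma$ and $E|Y|^2$ are finite.

The target is *self-decomposable* if and only if
$$\nu(B)=\int_{S^{d-1}}\Lambda(dx)\int_0^\infty 1_B(rx)\,k_x(r)\frac{dr}{r}$$
with each $k_x$ non-increasing [S, Theorem 15.10].

Write $\Delta_uf(y)=f(y+u)-f(y)$ and
$$\mathcal E_Y(f,g)=E\int\Delta_uf(Y)\cdot\Delta_ug(Y)\,\nu(du),\qquad \mathcal E_Y(f)=\mathcal E_Y(f,f).$$
Let $U$ be the least constant such that $\operatorname{Var}f(Y)\le U\,\mathcal E_Y(f)$ for all Lipschitz $f$. Chen [C] showed that $U=1$ for $Y=X$. Chen and Lou [CL] showed that, given the second moments, this property characterizes $X$. Define the *deficit*
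$$\varepsilon=1+(U-2)\,E|Y|^2/\sigma^2 .$$
Thus $\varepsilon=U-1$ when $E|Y|^2=\sigma^2$.

For vector fields $f$ put
$$R(f)=E[Y\cdot f(Y)]-E\int u\cdot\Delta_uf(Y)\,\nu(du).$$
Let $S$ be the least constant such that
$$|R(f)|\le S\,\mathcal E_Y(f)^{1/2}\tag{1}$$
for all bounded Lipschitz $f$. By Cauchy–Schwarz, $S$ is at most the Stein discrepancy of [AH1]. Also $S\le\sigma\sqrt\varepsilon$ (Lemma 1).

### Previous results

Let $d_2(X,Y)=\sup|Eh(X)-Eh(Y)|$, over $h$ with $|h|,|\nabla h|,\|\nabla^2h\|_{op}\le1$. Then $d_2\le W_1\le W_2$.

The main stability theorem of Arras and Houdré [AH1, Theorem 4.3 of the arXiv version] states that
$$d_2(X,Y)\le \tfrac d2\,\sigma^2\sqrt\varepsilon\tag{2}$$
for self-decomposable targets. It assumes non-degeneracy, a local bound on $k_x$, and $\nu*P_Y\ll P_Y$. Arras [A, Theorem 1.1] gives a weighted extension without the factor $d$, still in the distance $d_2$.

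These arguments use only the bound on $\nabla^2h$, so they also control the Zolotarev distance $Z_2$. Bołbotowski and Bouchitté [BB] extended Rio's inequality $W_2^2\le4Z_2$ to $\mathbb R^d$. Combining the two gives
$$W_2(X,Y)\le\sqrt2\,\sigma\,\varepsilon^{1/4}.\tag{3}$$
This is the best general $W_2$ bound that I can extract from the literature.

For symmetric stable targets, $W_1$ bounds with dimension-dependent constants appear in [AH2] and [A, Theorem 1.2]. For the standard Gaussian target and the classical Dirichlet form, $W_2\le S$ is due to Ledoux, Nourdin and Peccati [LNP], and $W_2\le\sigma\sqrt\varepsilon$ to Courtade, Fathi and Pananjady [CFP].

### New results

None of the side conditions of (2) is needed below.

**Theorem 1 (all self-decomposable targets).** There is an absolute constant $C$ such that the following hold whenever $X$ is self-decomposable and $0<\varepsilon\le\frac12$.

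- (a) $W_2(X,Y)\le C\sigma\,\big(d\log\frac1\varepsilon\big)^{1/4}\varepsilon^{3/8}$.
- (b) If every $k_x$ is convex, then $W_2(X,Y)\le C\sigma\sqrt{d\,\varepsilon\log\frac1\varepsilon}$.
- (c) If $\theta=\int k_x(0+)\Lambda(dx)<\infty$, then $W_2(X,Y)\le C\sigma\sqrt{(1+\theta)\,\varepsilon\log\frac1\varepsilon}$.

Part (b) covers gamma and variance-gamma laws, and all generalized gamma convolutions with finite variance.

Say that $\nu$ has *index* $\alpha\in(0,2)$ if every $r^\alpha k_x(r)$ is non-increasing. Stable, tempered stable and truncated stable laws are examples.

**Theorem 2 (positive index).** If $\nu$ has index $\alpha$, then, without second moment assumptions,
$$W_2(X,Y)\le c_\alpha S,\qquad c_\alpha=\int_0^1\frac{da}{\sqrt{a^{-\alpha}-1}}=\frac{\sqrt\pi\,\Gamma(\frac1\alpha+\frac12)}{\Gamma(\frac1\alpha)} .$$
With finite second moments, $W_2(X,Y)\le c_\alpha\sigma\sqrt\varepsilon$.

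The constant decreases in $\alpha$. It equals $\pi/2$ at $\alpha=1$ and tends to the Gaussian constant $1$ as $\alpha\to2$.

**Corollary (stable targets).** Let $X$ be $\alpha$-stable with $1<\alpha<2$, and let $g_r(y)=ye^{-|y|^2/r^2}$. Suppose that $\operatorname{Var}f(Y)\le\mathcal E_Y(f)$ for bounded Lipschitz $f$, and that
$$\limsup_{r\to\infty}\big(\mathcal E_Y(g_r)-E|g_r(Y)|^2\big)\le\delta.$$
Then $W_2(X,Y)\le\frac\pi2\sqrt\delta$.

This upgrades the unweighted case of [A, Theorem 1.2] from $W_1$ to $W_2$. It also removes symmetry, non-degeneracy and the dependence on dimension.

**Theorem 3 (all infinitely divisible targets).** For every $\nu$ and $0<\varepsilon<1$,
$$W_2(X,Y)\le 11\,d\,\sigma\big/\sqrt{\log(1/\varepsilon)} .$$

**Theorem 4 (optimality).** Each statement holds along a sequence of examples with $E|Y|^2=\sigma^2$ and $0<\varepsilon\to0$.

- (a) For every $\beta>3/8$ there are a fixed dimension $d$ and self-decomposable targets on $\mathbb R^d$ with $W_2(X,Y)/(\sigma\varepsilon^\beta)\to\infty$.
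- (b) For every $\alpha\in(0,2)$ and every $d$ there is a fixed target of index $\alpha$ with $W_2(X,Y)\ge c\,\sigma\sqrt\varepsilon$, where $c>0$ depends only on $\alpha$.
- (c) For the centered exponential target, $W_2(X,Y)\ge c\sqrt{\varepsilon\log(1/\varepsilon)}$.
- (d) There are Poisson targets with $W_2(X,Y)\ge\sigma/(5\sqrt{\log(1/\varepsilon)})$. There is also a fixed infinitely divisible target on $\mathbb R$ with $d_2(X,Y)\ge(\log\frac1\varepsilon)^{-2}$.

By (d), self-decomposability cannot be dropped from (2), even if the constant and the exponent may depend on the target.

I do not determine the best exponent in Theorem 1(a) for each fixed $d$, or whether its logarithm is needed. I also do not claim that the dependence on $d$ in Theorems 1 and 3 is optimal.

## 2. Preliminaries

Let $T_s\nu$ denote the image of $\nu$ under $u\mapsto su$.

A centered infinitely divisible vector $Z$ with Lévy measure $\varrho$ and no Gaussian part is the compensated sum of a Poisson process $\eta$ of intensity $\varrho$. Adding a point $u$ replaces $Z$ by $Z+u$. We use Mecke's formula
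$$E\sum_{u\in\eta}G(u,\eta)=\int EG(u,\eta+\delta_u)\,\varrho(du).$$
It implies that $R=0$ when $Y=X$.

We also use the Fock space isometry [LP, Theorem 1.1], applied to $f(Z)$ and to $\Delta_uf(Z)$. Suppose $f$ is bounded, or $f$ is Lipschitz and $E|Z|^2<\infty$. Then there are $t_k\ge0$ with
$$\operatorname{Var}f(Z)=\sum_{k\ge1}t_k,\quad E\!\int|\Delta_uf(Z)|^2\varrho(du)=\sum_{k\ge1}kt_k,\quad t_1=\int|E\Delta_uf(Z)|^2\varrho(du).\tag{4}$$
In particular $\operatorname{Var}f(X)\le\mathcal E_X(f)$.

When second moments are finite, (1) extends to all Lipschitz $f$ by truncation and dominated convergence. The next lemma is the argument of [CFP, AH1].

**Lemma 1.** $S^2\le\sigma^2\varepsilon$.

*Proof.* We may assume $U<\infty$. For Lipschitz vector fields, $|E[Y\cdot f(Y)]|^2\le UE|Y|^2\,\mathcal E_Y(f)$. The Riesz theorem gives $\tau\in L^2(P_Y\otimes\nu;\mathbb R^d)$ with $E[Y\cdot f(Y)]=\langle\tau,\Delta f\rangle$ and $\|\tau\|^2\le UE|Y|^2$. Taking $f(y)=y$ gives $\langle\tau,u\rangle=E|Y|^2$. Hence $R(f)=\langle\tau-u,\Delta f\rangle$ and $\|\tau-u\|^2\le\sigma^2\varepsilon$. ∎

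**Lemma 2.** Let $\chi$ be a probability measure. Let $\kappa_a$, $0\le a\le1$, be signed measures with uniformly bounded total variation and Fourier transforms $\hat\kappa_a(\xi)=\hat\chi(\xi)\varphi(\xi)/\varphi(a\xi)$. For $h\in C_c^\infty$ put $F_a(y)=\int\nabla h(ay+z)\,\kappa_a(dz)$. Then
$$\frac d{da}E\int h(aY+z)\,\kappa_a(dz)=R(F_a).$$
Only first moments of $X$ and $Y$ are needed.

*Proof.* Let $\varphi_Y$ be the characteristic function of $Y$. For $h(x)=e^{i\xi\cdot x}$ both sides equal
$$\hat\kappa_a(\xi)\big[\xi\cdot\nabla\varphi_Y(a\xi)-\varphi_Y(a\xi)\,\xi\cdot\nabla\psi(a\xi)\big].$$
This is continuous in $a$ and is $O(1+|\xi|^2)$. Fourier inversion and Fubini's theorem give the general case. ∎

If $X$ is self-decomposable, we take $\chi=\delta_0$. Then $\kappa_a$ is the law of a centered infinitely divisible $Z_a$ with Lévy measure $\nu-T_a\nu$, which we take independent of $X$ and $Y$. We have $aX+Z_a\overset{d}{=}X$. The path $Y_a=aY+Z_a$ joins $X$ to $Y$ in law; it is the semigroup interpolation of [AH1].

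To use Lemma 2 for other test functions, suppose $\nabla h$ is 1-Lipschitz. There are $h_n\in C_c^\infty$ with $h_n\to h$ and $\nabla h_n\to\nabla h$ pointwise, and $\operatorname{Lip}(\nabla h_n)\le1+o(1)$. Indeed, multiply $h$ by $\zeta(n^{-1}\log(1+|x|^2))$, where $\zeta$ is a cutoff function, and mollify. With finite second moments, dominated convergence applies to these approximations.

The next lemma gives the inequality of [BB] together with a gradient bound that we need.

**Lemma 3.** Let $X,Y$ be any square-integrable vectors, and let $W=W_2(X,Y)$. There is $h$ with 1-Lipschitz gradient such that
$$Eh(Y)-Eh(X)\ge W^2/4,\qquad E|\nabla h(X)|^2\le W^2 .$$

*Proof.* Under an optimal coupling, $Y\in\partial\Phi(X)$ almost surely for some proper lower semicontinuous convex $\Phi$. Its Moreau envelope $\Psi(z)=\inf_x\{\Phi(x)+|z-x|^2/2\}$ satisfies $0\le\nabla^2\Psi\le I$. Moreover $\nabla\Psi(x+y)=y$ whenever $y\in\partial\Phi(x)$.

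Put $h(z)=\frac12(\Psi(2z)-|z|^2)$. Then $\nabla h$ is 1-Lipschitz and $\nabla h(\frac{X+Y}2)=\frac{Y-X}2$. Hence $|\nabla h(X)|\le|Y-X|$. Taylor's formula at the midpoint gives $h(Y)-h(X)\ge\frac12|Y-X|^2-\frac14|Y-X|^2$. ∎

## 3. Proof of Theorem 1

Define the squared Hellinger distance between $Z$ and its translate by
$$H_Z(v)=\tfrac12\int\big(\sqrt{dP_Z}-\sqrt{dP_{Z+v}}\big)^2\in[0,1].$$
Squared Hellinger distance is jointly convex, subadditive on products, and non-increasing under measurable maps.

The key estimate realizes a translation by changing the sizes of existing jumps, an idea going back to Bismut [B]. Averaging over the direction of translation removes the need for any non-degeneracy assumption.

**Lemma 4.** Let $m$ be a measure on $\mathbb R^d\setminus\{0\}$ that is finite away from $0$. Let $I\subset(0,\infty)$ be an interval of length $\tau\le1$. If $Z$ is infinitely divisible with Lévy measure at least $\int_IT_sm\,ds$, then
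$$\int H_Z(cv)\,m(dv)\le20\,d/\tau^3\qquad(0\le c\le1).$$

*Proof.* By monotone convergence we may assume $m$ is finite. On $I$ consider the probability density $q(s)=\frac2\tau\sin^2(\pi(s-\inf I)/\tau)$. Since $\|(\sqrt q)'\|_2^2=\pi^2/\tau^2$, the squared Hellinger distance between $q$ and its translate by $b$ is at most $\pi^2b^2/(2\tau^2)$.

Since $\frac\tau2q\le1_I$, we can write $Z=Z'+\sum_is_iv_i$. Here $\eta=\{v_i\}$ is a Poisson process of intensity $\frac\tau2m$, the $s_i$ are i.i.d. with density $q$, and $Z'$, $\eta$, $(s_i)$ are independent. Put
$$\ell(v,\eta)=\min\Big\{\sum b_i^2:\ \sum b_iv_i=v\Big\},\qquad\min\emptyset=\infty .$$
If $\sum b_iv_i=v$, replacing each $s_i$ by $s_i+cb_i$ translates $Z$ by $cv$. Conditioning on $\eta$ and $Z'$ therefore gives
$$H_Z(cv)\le E\min\Big(1,\frac{\pi^2\ell(v,\eta)}{2\tau^2}\Big)\le\frac{\pi^2}{\tau^2}E\frac{\ell(v,\eta)}{1+\ell(v,\eta)}=\frac{\pi^2}{\tau^2}E\,\ell(v,\eta+\delta_v).$$
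The last identity follows by minimizing $b^2+(1-b)^2\ell(v,\eta)$ over the coefficient $b$ of the added point.

By Mecke's formula,
$$\frac\tau2\int E\,\ell(v,\eta+\delta_v)\,m(dv)=E\sum_i\ell(v_i,\eta).$$
Now $\ell(v_i,\eta)$ is the $i$-th diagonal entry of the orthogonal projection onto the row space of the matrix with columns $v_i$. The sum is therefore the rank of that matrix, which is at most $d$. Finally, $2\pi^2<20$. ∎

**Step 1: smoothing by $Z_a$.** Let $\rho$ have spherical part $\Lambda$ and radial parts $-dk_x$. Since $k_x(\infty)=0$,
$$\nu=\int_0^1T_s\rho\,\frac{ds}s,\qquad\nu-T_a\nu=\int_a^1T_s\rho\,\frac{ds}s .\tag{5}$$
Put $D_a=\sup_{0\le c\le1}\int H_{Z_a}(cv)\,\rho(dv)$. Lemma 4 gives
$$D_a\le20\,d\,(1-a)^{-3}.\tag{6}$$

If the $k_x$ are convex, then $\rho=\int_0^1T_sm\,ds$, where $m$ has radial parts $r\,k_x''(dr)$. Hence
$$\nu-T_a\nu=\int_a^1\frac{ds}{s^2}\int_0^sT_rm\,dr\ \ge\ \frac{1-a}2\int_0^{1/2}T_rm\,dr .$$
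Lemma 4 bounds $\int H_{Z_a}(csv)\,m(dv)$ uniformly in $c,s\in[0,1]$. Integrating over $s$ gives
$$D_a\le320\,d\,(1-a)^{-1}.\tag{7}$$

**Step 2: an energy bound.** Assume $W=W_2(X,Y)>0$, and put $L=\log(e+\sigma^2/W^2)$. Take $h$ from Lemma 3 and fix $a\in(0,1)$. Define
$$F_a(y)=E\nabla h(ay+Z_a),\qquad A(y)=\big(E|\nabla h(ay+Z_a)|^2\big)^{1/2}.$$
Both functions are 1-Lipschitz, and $EA(X)^2\le W^2$. Put
$$b(u)=\min\big(H_{Z_a}(au),\,|u|^2/W^2\big),\qquad M_a=\int b\,d\nu .$$
We claim that
$$\mathcal E_Y(F_a)\le41\,W^2(M_a+L).\tag{8}$$

Write a difference of densities as $p-p'=(\sqrt p-\sqrt{p'})(\sqrt p+\sqrt{p'})$. Cauchy–Schwarz then gives
$$|\Delta_uF_a(y)|^2\le4H_{Z_a}(au)\big(A(y)^2+A(y+u)^2\big).$$
Also $|\Delta_uF_a(y)|\le|u|$. Together these imply
$$|\Delta_uF_a(y)|^2\le b(u)\big(W^2+4A(y)^2+4A(y+u)^2\big).$$
Couple $X$ and $Y$ optimally. Since $A$ is 1-Lipschitz,
$$|\Delta_uF_a(Y)|^2\le b(u)\big(W^2+8A(X)^2+16|X-Y|^2\big)+\min\big(|u|^2,\,8b(u)A(X+u)^2\big).$$

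The first term contributes at most $25W^2M_a$ to $\mathcal E_Y(F_a)$. For the second, let $\eta$ be the Poisson process defining $X$. Put $N=\sum_{u\in\eta}b(u)$ and $t=2M_a+L+1$. Apply Mecke's formula, split according to whether $N\le t$, and apply it again. The contribution is
$$E\sum_{u\in\eta}\min\big(|u|^2,8b(u)A(X)^2\big)\le8tW^2+E\Big[1_{N>t}\sum_{u\in\eta}|u|^2\Big]\le8tW^2+\sigma^2P(N>t-1).$$
Since $0\le b\le1$, we have $Ee^N=\exp\int(e^b-1)\,d\nu\le e^{2M_a}$. The last term is thus at most $\sigma^2e^{-L}\le W^2$. As $L\ge1$, this proves (8).

**Step 3: conclusion.** Lemmas 2 and 3 give $W^2/4\le S\int_0^1\mathcal E_Y(F_a)^{1/2}da$. By (8) and Lemma 1,
$$W\le26\,\sigma\sqrt\varepsilon\int_0^1(M_a+L)^{1/2}\,da .\tag{9}$$

In the rest of this section $\lesssim$ hides absolute constants. If $W\le\sigma\sqrt\varepsilon$ there is nothing to prove, so we may assume $L\lesssim\log(1/\varepsilon)$. Taking $f(y)=y$ in (1) gives $E|Y|^2\le2\sigma^2$. Thus $W^2\le3\sigma^2$ and $L\lesssim\sigma^2/W^2$.

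Split the first integral in (5) at $s=e^{-L}$. The part with $s<e^{-L}$ is $T_{e^{-L}}\nu$, so
$$M_a\le LD_a+e^{-2L}\sigma^2/W^2\le LD_a+1 .\tag{10}$$

(a) Since also $M_a\le\sigma^2/W^2$, (6) and (10) give
$$(M_a+L)^{1/2}\lesssim\min\big(\sigma/W,\ \sqrt{dL}\,(1-a)^{-3/2}\big).$$
Now use $\int_0^\infty\min(P,Qt^{-3/2})\,dt=3P^{1/3}Q^{2/3}$ in (9). This gives $(W/\sigma)^{4/3}\lesssim\sqrt\varepsilon\,(dL)^{1/3}$, which proves (a).

(b) By (7) and (10), the integral in (9) is $\lesssim\sqrt{dL}$.

(c) The image of $\nu$ under $u\mapsto|u|$ is at most $\theta\,dr/r$, and $\nu(|u|>\sigma)\le1$. Therefore
$$M_a\le\int\min(1,|u|^2/W^2)\,\nu(du)\le\tfrac\theta2+\theta\log_+(\sigma/W)+1\le(1+\theta)L .$$
Insert this in (9). ∎

## 4. Proof of Theorem 2 and the corollary

Assume $S<\infty$ and put $w(a)=(a^{-\alpha}-1)^{-1/2}$. The index assumption gives $T_a\nu\le a^\alpha\nu$, and hence $T_a\nu\le w(a)^2(\nu-T_a\nu)$.

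Let $h\in C_c^\infty$ and $G=\nabla h(ay+\cdot)$. The inequality $t_1\le\operatorname{Var}$ from (4), applied to $Z_a$, gives
$$\int|\Delta_uF_a(y)|^2\nu(du)=\int|E\Delta_vG(Z_a)|^2\,T_a\nu(dv)\le w(a)^2E|\nabla h(ay+Z_a)|^2 .$$
By Lemma 2,
$$\Big|\frac d{da}Eh(Y_a)\Big|\le S\,w(a)\,\big(E|\nabla h(Y_a)|^2\big)^{1/2}.$$

As in [LNP], we now integrate a speed bound along the interpolation. For $\vartheta\in C_c^\infty((0,1)\times\mathbb R^d)$, the last inequality and Cauchy–Schwarz give
$$\Big|\int_0^1E\,\partial_a\vartheta(a,Y_a)\,da\Big|\le S\sqrt{c_\alpha}\Big(\int_0^1E|\nabla\vartheta(a,Y_a)|^2w(a)\,da\Big)^{1/2}.$$
By the Riesz theorem there is a Borel field $V$ with $\int_0^1E|V(a,Y_a)|^2w(a)\,da\le c_\alpha S^2$, such that the laws $\mu_a$ of $Y_a$ solve
$$\partial_a\mu_a+\operatorname{div}(wV\mu_a)=0.$$

We use the superposition principle [AGS, Theorem 8.2.1]. It states that a weakly continuous solution of the continuity equation, with velocity in $L^2(\mu_a\,da)$, is the family of marginals of a random absolutely continuous integral curve $\gamma$ of that velocity. It applies on each $[a_0,a_1]\subset(0,1)$, where $w$ is bounded. Hence
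$$W_2(\mu_{a_0},\mu_{a_1})^2\le E\Big(\int_{a_0}^{a_1}w(a)|V(a,\gamma_a)|\,da\Big)^2\le c_\alpha^2S^2 .$$
Let $a_0\to0$ and $a_1\to1$. Lower semicontinuity of $W_2$ under weak convergence proves the theorem.

For the corollary, consider $Q(f,g)=\mathcal E_Y(f,g)-\sum_i\operatorname{Cov}(f_i(Y),g_i(Y))$ on bounded Lipschitz vector fields. This form is positive semidefinite, so $|Q(g_r,f)|^2\le Q(g_r,g_r)\,\mathcal E_Y(f)$. The $g_r$ are uniformly Lipschitz and converge to the identity. By dominated convergence, $Q(g_r,f)\to-R(f)$ and $Eg_r(Y)\to0$. Hence $S^2\le\delta$. ∎

## 5. Proof of Theorem 3

Now $\varphi(\xi)/\varphi(a\xi)$ need not be a characteristic function, so we first cut off high frequencies.

For $r>0$ let $g(\xi)=(r^2/4-|\xi|^2)_+$. Let $Z$ be an independent vector whose density $\chi$ is proportional to $|\hat g|^2$. Then $\hat\chi$ is supported in $\{|\xi|\le r\}$, and
$$E|Z|^2=\frac{\int|\nabla g|^2}{\int g^2}=\frac{2d(d+4)}{r^2}.$$

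Consider the Banach space of $f\in L^1$ whose Fourier transform is supported in that ball. On it, Bernstein's inequality gives $\|u\cdot\nabla f\|_1\le r|u|\,\|f\|_1$. By Taylor's formula, the operator
$$\mathcal G_af=\int\big[f(\cdot-au)-f+au\cdot\nabla f\big]\,\nu(du)$$
has norm at most $r^2\sigma^2/2$ on this space. Its Fourier multiplier is $\psi(a\xi)$. So $\kappa_a=P_X*e^{-\mathcal G_a}\chi$ satisfies the hypotheses of Lemma 2, with total variation at most $e^{r^2\sigma^2/2}$.

Consequently $\operatorname{Lip}(F_a)\le ae^{r^2\sigma^2/2}\operatorname{Lip}(\nabla h)$. Since $\mathcal E_Y(F)\le\sigma^2\operatorname{Lip}(F)^2$, we get
$$Eh(Y+Z)-Eh(X+Z)\le\tfrac12\sigma S\,e^{r^2\sigma^2/2}\operatorname{Lip}(\nabla h).$$
By approximation this holds for every $h$ with Lipschitz gradient. Lemma 3 gives
$$W_2(X+Z,Y+Z)^2\le2\sigma^2\sqrt\varepsilon\,e^{r^2\sigma^2/2}.$$
Choose $r^2\sigma^2=\frac12\log(1/\varepsilon)$. The triangle inequality gives
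$$W_2(X,Y)\le4\sigma\sqrt{\frac{d(d+4)}{\log(1/\varepsilon)}}+\sqrt2\,\sigma\varepsilon^{1/8}\le\frac{11\,d\,\sigma}{\sqrt{\log(1/\varepsilon)}}.\qquad∎$$

If $\varepsilon=0$, letting $r\to\infty$ shows that $Y\overset d=X$. In particular $\varepsilon>0$ in all the examples below.

## 6. Proof of Theorem 4

### 6.1 Three tools

Say that $X$ has a *second gap* if $\mathcal E_X(g)\ge\frac32Eg(X)^2$ for every Lipschitz $g$ orthogonal in $L^2(P_X)$ to the affine functions.

**Lemma 5.** Suppose that $X$ has a second gap and $\operatorname{Cov}X\ge I$. Let $P_Y=(1+q)P_X$, where $|q|\le\frac1{10}$ and $q$ is orthogonal in $L^2(P_X)$ to all polynomials of degree at most 2. If $|R(f)|\le s\,\mathcal E_X(f)^{1/2}$ for all Lipschitz vector fields, then $\varepsilon\le7s^2$.

*Proof.* The vectors $X$ and $Y$ have the same mean and covariance. Let $Q(f)=\operatorname{Var}f(Y)-\mathcal E_Y(f)$. Write a scalar Lipschitz function as $f=c+b\cdot x+g$, with $g$ orthogonal to the affine functions. Then $Q(b\cdot x)=0$, the cross term is $2R(gb)$, and
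$$Q(g)\le1.1\,Eg(X)^2-0.9\,\mathcal E_X(g)\le-\tfrac16\mathcal E_X(g).$$
Thus $Q(f)\le2s|b|\,\mathcal E_X(g)^{1/2}-\frac16\mathcal E_X(g)\le6s^2|b|^2$. Finally, $|b|^2\le\operatorname{Var}f(X)\le\mathcal E_X(f)\le\mathcal E_Y(f)/0.9$. ∎

**Lemma 6.** Fix $\alpha\in[0,2)$ and a finite set $V\subset\mathbb R^d\setminus\{0\}$ containing all $\pm e_i$. Let $a=n^{-1/2}$ with $n$ even. Let $0\le w_v\le2$ with $w_{\pm e_i}\ge1$, and define $\nu$ by
$$\int f\,d\nu=a^{\alpha-2}\sum_{v\in V}w_v\int_0^af(tv)\,\frac{dt}{t^{1+\alpha}} .\tag{11}$$
Then $\operatorname{Cov}X\ge I$ and $\sigma=O(1)$. For large $n$, $X$ has a second gap, and its density is bounded above, and bounded away from zero on each fixed compact set. All bounds are uniform in $n$ and the weights.

*Proof.* The moment statements are immediate. Write $X=X'+X''+X'''$ with independent summands, as follows. The coordinates of $X'$ and $X''$ are i.i.d., each equal to $n^{-1/2}$ times a sum of $n/2$ independent variables with Lévy measure $|t|^{-1-\alpha}1_{|t|\le1}dt$. The remainder $X'''$ is centered with bounded variance.

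The characteristic function of these one-dimensional variables decays at least polynomially. By [BCG, Theorems 1.1 and 1.3], such decay implies that the Fisher information of the normalized sums converges to that of the Gaussian limit. By the local limit theorem their densities converge uniformly. Convolving with $X'''$ and using Chebyshev's inequality gives the density bounds.

Let $g$ be Lipschitz and orthogonal to the affine functions, and put $\gamma(u)=Eg(X+u)$. Let $\mathsf s$ be the score function of a coordinate of $X'$. Two integrations by parts give
$$\partial_i\partial_k\gamma(u)=E[g(X+u)\,\mathsf s(X'_i)\,\mathsf s(X''_k)].$$
By independence and Cauchy–Schwarz, $|\nabla^2\gamma(u)|^2\lesssim Eg(X+u)^2$.

Also $\gamma(0)=0$ and $\int u\gamma(u)\,\nu(du)=E[Xg(X)]=0$. Taylor's formula along each ray now gives
$$\int\gamma^2d\nu\le\int|\gamma(u)-u\cdot\nabla\gamma(0)|^2\nu(du)\lesssim a\sum_vw_v\int_0^aEg(X+tv)^2dt\lesssim a^2Eg(X)^2+a^4\mathcal E_X(g).$$
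The last step uses that the radial densities in (11) are at least $w_va^{-3}$. By (4), $2Eg(X)^2\le\mathcal E_X(g)+\int\gamma^2d\nu$. The second gap follows for small $a$. ∎

The third tool is Loeper's inequality [L]. If $X$ and $Y$ have densities bounded by $M$, then
$$|Eh(Y)-Eh(X)|\le\sqrt M\,\|\nabla h\|_{L^2(dx)}\,W_2(X,Y)\qquad(h\in C_c^\infty).\tag{12}$$

### 6.2 The exponent 3/8: part (a)

We construct oscillating perturbations, each supported in a thin slab, that almost satisfy the identity $R=0$. In high dimension, many such slabs can be combined with little overlap.

Fix $d>100$ and let $\mathbf 1=(1,\dots,1)$. Put $\delta=a^{1/3}$ and $J=\lceil\delta^{-100/d}\rceil$. For small $a$ we have $J\le1/\delta$, so $aJ/\delta\le\delta$. Implied constants may depend on $d$, but not on $a$. Write $Q_r=[-r,r]^d$; norms are taken with respect to Lebesgue measure.

Use (11) with $\alpha=0$, $V=\{\pm e_1,\dots,\pm e_d,-\mathbf 1\}$ and
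$$w_{e_i}=1+\delta,\qquad w_{-e_i}=1,\qquad w_{-\mathbf 1}=\delta .$$
The target is self-decomposable; let $p$ be its density. Note that $\sum_vw_vv=0$. If $Y$ has density $p+m$, then
$$R(f)=\int f\cdot\mathcal Tm\,dx,\qquad\mathcal Tm(x)=x\,m(x)-\frac1a\sum_vw_v\,v\int_0^1m(x-sav)\,ds .$$

**Step 1: one slab.** For $j\in\mathbb Z^d$ let $\omega_j(x)=e^{2\pi ij\cdot x/a}$. For integers $k\ne0$,
$$\int_0^1e^{-2\pi iks}ds=0,\qquad\int_0^1se^{-2\pi iks}ds=\frac i{2\pi k}.$$
Hence, for $j\in\{J+1,\dots,2J\}^d$ and smooth $A$, Taylor's formula gives
$$\mathcal T(\omega_jA)=\omega_j\Big[xA+\frac{i\delta}{2\pi}G_j\nabla A+O(a\|\nabla^2A\|_\infty)\Big],\qquad G_j=\operatorname{diag}(1/j_l)-\frac{\mathbf 1\mathbf 1^T}{j\cdot\mathbf 1}.\tag{13}$$
Here we used $\sum_vw_v\,vv^T/(j\cdot v)=\delta G_j$.

Fix smooth $[0,1]$-valued functions $\chi$ and $B$, equal to 1 near the origin and supported in $Q_1$ and $[-1,1]$ respectively. Put
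$$A_j(x)=\chi(x)\,B(j\cdot x/\delta)\,\exp\Big(\frac{i\pi}\delta\sum_lj_lx_l^2\Big).$$
For each fixed $k$, $\|\nabla^kA_j\|_\infty\lesssim(J/\delta)^k$. We have
$$G_jj=0,\qquad G_j\,(j_lx_l)_l=x-\frac{j\cdot x}{j\cdot\mathbf 1}\,\mathbf 1 .$$
So in (13) the derivative of $B$ contributes nothing. The derivative of the phase cancels $xA_j$ up to $O(\delta)$, and the derivative of $\chi$ contributes $O(\delta)$. The remainder is $O(aJ^2/\delta^2)=O(J^2\delta)$. Taking supports into account,
$$|\mathcal T(\omega_jA_j)(x)|\lesssim J^2\delta\;1\{x\in Q_2,\ |j\cdot x|\le2\delta\}.\tag{14}$$

Let $\Pi f(x)=\int_{[0,1]^d}f(x+az)\,dz$, with adjoint $\Pi^*$. By the definition of $\mathcal T$, we have $\mathcal T(\omega_jA_j)=\omega_j\tilde A_j$ with $\|\nabla^d\tilde A_j\|_\infty\lesssim a^{-1}(J/\delta)^d$. Every monomial of degree less than $d$ omits a variable, so it integrates to zero against $e^{-2\pi ij\cdot z}$ on $[0,1]^d$. Taylor's formula therefore gives
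$$\|\Pi^*\mathcal T(\omega_jA_j)\|_\infty\lesssim a^{-1}(aJ/\delta)^d\le\delta^{d-3}.\tag{15}$$

**Step 2: choosing the slabs.** We claim that there is a set $\mathcal J\subset\{J+1,\dots,2J\}^d$ of size $N=\lfloor1/\delta\rfloor$ whose overlap function $K(x)=\#\{j\in\mathcal J:|j\cdot x|\le2\delta\}$ satisfies
$$\operatorname{Leb}\{x\in Q_2:K(x)>J\}\lesssim\delta^{49}.\tag{16}$$
Since $K\le N$, this also gives $\|K\|_{L^2(Q_2)}\lesssim J$.

Choose the $N$ points independently and uniformly. Let $D(t)=J^{-1}\sum_{k=J+1}^{2J}e^{ikt}$. Esseen's concentration inequality [P, Chapter 1] gives
$$P(|j\cdot x|\le2\delta)\lesssim\delta\int_{|t|\le1/\delta}\prod_l|D(tx_l)|\,dt .$$
The mean of $|D|^2$ over a period is $1/J$. Hence $\int_{-2}^2|D(ty)|\,dy\lesssim J^{-1/2}$ for $|t|\ge1$. The part $|t|\ge1$ of the integral above therefore has $L^1(Q_2)$ norm $\lesssim\delta^{-1}J^{-d/2}\le\delta^{49}$.

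Outside a set of measure $O(\delta^{49})$, that part is at most 1. There $K(x)$ is binomial with bounded mean, so $P(K(x)>J)\lesssim e^{-J}\lesssim\delta^{49}$. By Fubini's theorem and Markov's inequality, (16) holds with probability at least $1/2$. The points are distinct with probability at least $1-N^2J^{-d}$, which tends to 1. This proves the claim.

**Step 3: the perturbation.** Put $m_0=\sum_{j\in\mathcal J}\operatorname{Re}(\omega_jA_j)$. Then $|m_0|\le K$, and (14)–(16) give
$$\|\nabla m_0\|_2\lesssim J^2/a,\qquad\|\mathcal Tm_0\|_2\lesssim J^3\delta,\qquad\|\Pi^*\mathcal Tm_0\|_2\lesssim\delta^{20}.$$

Each integration by parts against $\omega_k$, $k\ne0$, gains a factor $aJ/\delta\le\delta$. So the moments of $m_0$ of order at most 2 are $O(\delta^{23})$. The same bound holds for the sum of the oscillating terms in the expansion of $\int m_0^2$. Since $\|A_j\|_2^2\gtrsim\delta/J$,
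$$\|m_0\|_2^2=\tfrac12\sum_{j\in\mathcal J}\|A_j\|_2^2+O(\delta^{23})\gtrsim1/J .$$

Obtain $m_1$, supported in $Q_1$, by subtracting from $m_01_{\{K\le J\}}$ its $L^2(Q_1)$ projection onto the polynomials of degree at most 2. By (16) and the moment bounds,
$$\|m_1-m_0\|_2\lesssim\delta^{23},\qquad|m_1|\le2J .$$
On functions supported in $Q_1$, the operator $\mathcal T$ has $L^2$ norm $O(1/a)$. Hence $\|\mathcal T(m_1-m_0)\|_2\lesssim\delta^{20}$.

Let $Y$ have density $p+c\,m_1/J$. By Lemma 6 we can fix $c>0$, independent of $a$, so that $|c\,m_1/J|\le p/10$.

**Step 4: the deficit.** Let $f$ be a Lipschitz vector field. Since $R$ vanishes on constants, assume $Ef(X)=0$. The lower bound on $p$ and Chen's inequality give $\|f\|_{L^2(Q_3)}^2\lesssim\mathcal E_X(f)$. Changing one coordinate at a time gives
$$\|f-\Pi f\|_{L^2(Q_2)}^2\lesssim\sum_l\frac1a\int_0^a\|\Delta_{te_l}f\|_{L^2(Q_3)}^2dt\lesssim a^2\mathcal E_X(f).$$
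Now decompose
$$\int f\cdot\mathcal Tm_1=\int(f-\Pi f)\cdot\mathcal Tm_0+\int f\cdot\Pi^*\mathcal Tm_0+\int f\cdot\mathcal T(m_1-m_0).$$
Step 3 gives
$$|R(f)|\lesssim J^{-1}(aJ^3\delta+\delta^{20})\,\mathcal E_X(f)^{1/2}\lesssim J^2\delta^4\,\mathcal E_X(f)^{1/2}.$$
By Lemmas 5 and 6,
$$\varepsilon\lesssim J^4\delta^8\lesssim\delta^{8-400/d}.$$

**Step 5: the distance.** We have $Em_0(Y)-Em_0(X)=\frac cJ\int m_0m_1\gtrsim J^{-2}$. By (12),
$$W_2(X,Y)\gtrsim aJ^{-4}\gtrsim\delta^{3+400/d}.$$
Choose $d$ so large that $\beta(8-400/d)>3+400/d$, and let $a\to0$. Since $\sigma=O(1)$, this proves (a). ∎

### 6.3 Part (b)

Take (11) with $d=1$, $V=\{\pm1\}$, unit weights and one fixed large $n$. This target has index $\alpha$. Choose a non-zero $q\in L^2(P_X)$ with $|q|\le1$, orthogonal to $1,x,x^2$. Let $P_Y=(1+tq)P_X$ for $0<t\le\frac1{10}$.

For Lipschitz $f$ with $Ef(X)=0$,
$$|R(f)|=t\,\Big|E\Big[q(X)\Big(Xf(X)-\int u\Delta_uf(X)\,\nu(du)\Big)\Big]\Big|\le2t\sigma\,\mathcal E_X(f)^{1/2}.$$
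Lemma 5 gives $\varepsilon\le28\sigma^2t^2$. By Kantorovich duality, $W_2\ge W_1=c't$ for some $c'>0$.

In dimension $d$, take independent copies of $X$ and of $Y$ as coordinates. Both $W_2^2$ and $\sigma^2$ are multiplied by $d$. By the Efron–Stein inequality, $U$ does not increase. ∎

### 6.4 Part (c)

Here $\nu(du)=e^{-u}du/u$ on $(0,\infty)$ and $\sigma=1$. We use the variable $t=x+1$, in which the target has density $e^{-t}$. The Laguerre polynomials $P_n$ form an orthonormal basis and satisfy $|P_n(t)|\le e^{t/2}$. Their generating function is $g_z(t)=\sum P_n(t)z^n=(1-z)^{-1}e^{-tz/(1-z)}$.

Frullani's integral gives
$$\langle g_w,g_z\rangle=\frac1{1-zw},\qquad\mathcal E_X(g_w,g_z)=\frac{-\log(1-zw)}{1-zw}=\sum_{n\ge1}\mathsf h_n(zw)^n,\qquad\mathsf h_n=\sum_{k=1}^n\frac1k .$$
These bilinear identities hold for small $z$, when $w$ is small or $w/(1-w)$ is purely imaginary.

Comparing coefficients gives $\mathcal E_X(f,P_n)=\mathsf h_n\langle f,P_n\rangle$ for polynomials $f$ and for $f=e^{i\xi t}$. Fourier inversion and approximation extend this to Lipschitz $f$. Bessel's inequality for $\mathcal E_X$ then gives
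$$\mathcal E_X(f)\ge\sum_{n\ge1}\mathsf h_n\langle f,P_n\rangle^2.\tag{17}$$
Since $\mathsf h_2=3/2$, the target has a second gap.

Fix $0\ne B\in C_c^\infty(0,1)$ and a small $c>0$. For small $r$, let $Y+1$ have density $e^{-t}+m(t)$, where
$$m(t)=c\big[B^{(4)}(t/r)+rB^{(3)}(t/r)\big].$$
The moments of $m$ of order at most 2 vanish, and $\int_0^tm(v)e^vdv=cr\,e^tB^{(3)}(t/r)$. Therefore
$$R(f)=\int m(t)\Big[tf(t)-e^t\int_t^\infty f(v)e^{-v}dv\Big]dt=\langle f,\phi\rangle,\qquad\phi(t)=e^t\big(t\,m(t)-crB^{(3)}(t/r)\big).$$

The function $\phi$ is $O(r)$ and is supported in $[0,r]$. Hence $\langle\phi,\phi\rangle\lesssim r^3$ and $|\langle\phi,P_n\rangle|\lesssim r^2$. Also $\langle\phi,1\rangle=R(1)=0$. Splitting the sum at $n=r^{-1/2}$,
$$\sum_{n\ge1}\frac{\langle\phi,P_n\rangle^2}{\mathsf h_n}\lesssim r^{7/2}+\frac{r^3}{\log(1/r)} .$$
By (17) and Lemma 5, $\varepsilon\lesssim r^3/\log(1/r)$. On the other hand, (12) with $h=m$ gives $W_2\gtrsim\|m\|_2^2/\|m'\|_2\gtrsim r^{3/2}$. Thus $W_2^2\gtrsim\varepsilon\log(1/\varepsilon)$. ∎

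### 6.5 Part (d)

For $\lambda\ge1$, let $M$ take the values $x=\frac12,\frac32,\dots$ with probabilities $p(x)\propto\lambda^x/\Gamma(x+1)$. Put $b=p(\frac12)/2$. Since $1/p(\frac12)\ge(e^\lambda-1)/\lambda$, we have $b\le\lambda e^{-\lambda}$. The relation $(x+1)p(x+1)=\lambda p(x)$ gives
$$E[Mf(M)]=\lambda Ef(M+1)+bf(\tfrac12).$$
It follows that, for $x$ in the support,
$$EM=\lambda+b,\qquad\operatorname{Var}M=\lambda-b(\lambda+b-\tfrac12),\qquad\operatorname{Cov}(M,1_{M>x})\le\lambda p(x).$$
A classical Cauchy–Schwarz argument (see [K]) now gives
$$\operatorname{Var}f(M)\le\sum_{y<y'}p(y)p(y')(y'-y)\!\!\sum_{y\le x<y'}\!\!|\Delta_1f(x)|^2=\sum_x|\Delta_1f(x)|^2\operatorname{Cov}(M,1_{M>x})\le\lambda E|\Delta_1f(M)|^2 .$$

For a large integer $n$, the intermediate value theorem gives $\lambda\in(n,n+e^{-n/2})$ with $\operatorname{Var}M=n$. Put $Y_n=M-EM$, and take $\nu=n\delta_1$. Then $\sigma^2=n$ and $\varepsilon\le\lambda/n-1\le e^{-n/2}$.

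The target is integer-valued, whereas $Y_n$ takes values in $\mathbb Z+\frac12+o(1)$. Hence $W_2\ge\frac13\ge\sigma/(5\sqrt{\log(1/\varepsilon)})$ for large $n$.

For a fixed target, set $a_0=1$ and, inductively, $v_k=4^{-k}a_{k-1}^2$. Choose $a_k$ to be a power of $\frac12$ so small that $n_k=v_k/a_k^2$ is an integer, is at least $200/v_k$, and is large enough for the construction above. Let $\nu=\sum_{k\ge1}n_k\delta_{a_k}$. Then $\sigma^2=\sum v_k<\infty$, and $X=\sum a_kN_k$ with independent centered Poisson variables $N_k$ of variance $n_k$.

Obtain $Y^{(k)}$ by replacing $N_k$ with an independent copy of $Y_{n_k}$. The variance is unchanged. The Efron–Stein inequality and Chen's inequality show that the deficit satisfies $\varepsilon_k\le e^{-n_k/2}$.

The terms with $j<k$ are multiples of $a_k$. The terms with $j>k$ have total variance at most $4^{-k}a_k^2$. Therefore
$$E\cos(2\pi X/a_k)\to1,\qquad E\cos(2\pi Y^{(k)}/a_k)\to-1 .$$
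Testing with $(a_k/2\pi)^2\cos(2\pi x/a_k)$ gives, for large $k$,
$$d_2(X,Y^{(k)})\ge\frac{v_k}{4\pi^2n_k}\ge\frac4{n_k^2}\ge\Big(\log\frac1{\varepsilon_k}\Big)^{-2}.\qquad∎$$
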